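\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ha}{\mathsf{HA}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zer}{\mathsf{Z}}
\newcommand{\izf}{\mathsf{IZF}}
\newcommand{\izfr}{\mathsf{IZF}_{\mathrm{R}}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\LEM}[1]{{#1}\text{-}\mathrm{LEM}}
\newcommand{\ALEM}{\mathrm{LEM}_{\mathrm{ar}}}
\newcommand{\DNER}[1]{{#1}\text{-}\mathrm{DNE}\text{-}\mathrm{R}}
\newcommand{\ph}{\$}
\newcommand{\vp}{\varphi}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Succ}{\mathrm{Succ}}
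\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\rp}{\Vdash_{p}}
\newcommand{\ra}{\Vdash_{a}}
\newcommand{\pr}{\mathord{\upharpoonright}}

\title{Negative translation and Markov's rule in intuitionistic set theory with Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study conservation theorems for $\izfr$, intuitionistic Zermelo--Fraenkel set theory formulated with Replacement instead of Collection.
Friedman interpreted $\zf$ by a negative translation in the theory with Collection, and Powell did so with Replacement and an additional axiom.
We show that Replacement alone does not suffice.
If $\zf$ is consistent, then it has a $\Pi^1_2$ theorem whose negative translation is unprovable in $\izfr$, even with the law of excluded middle for all arithmetical formulas.
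On the other hand, we show that the Friedman A-translation is sound for $\izfr$ whenever the place holder asserts that a decidable predicate of natural numbers has a witness.
Hence $\izfr$ is closed under Markov's rule, and this relativizes to every level of the arithmetical hierarchy of the law of excluded middle.
\end{abstract}

\section{Introduction}
Friedman's proof \cite{Fri78} of the $\Pi_2$-conservativity of classical over intuitionistic arithmetic has two steps.
The negative translation turns a classical proof of $\forall x\exists y\,\theta$ into an intuitionistic proof of $\forall x\neg\neg\exists y\,\theta$.
The A-translation, which puts a place holder in the role of $\perp$, then removes the double negation.
Ishihara \cite{Ishi00} treated the two steps as one translation.
Fujiwara and Kurahashi \cite{FK21} relativized the method to semi-classical arithmetic, by using decidability of the formulas without the place holder to control the formulas with it.

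Both steps are available in $\izf$, intuitionistic set theory with the Collection scheme.
We write $\Phi^N$ for the negative translation of a sentence $\Phi$ of second-order arithmetic.

\begin{proposition}[Friedman \cite{Fri73, Fri78}]\label{prop: Friedman}
If $\zf\vdash\Phi$, then $\izf\vdash\Phi^N$.
In addition, $\izf$ is closed under Markov's rule.
\end{proposition}

Friedman's proofs use Collection in both steps, and for the same reason.
The translations weaken equality.
A witness which is unique in the translated sense need not be unique, so Replacement does not apply to it.
This leaves out the theory $\izfr$ with Replacement, which Myhill \cite{Myh73} showed to have the existence property.
Powell \cite{Pow75} gave a negative interpretation of $\zf$ in $\izfr$ together with the axiom of double complement.
That axiom is not provable even in $\izf$ (see Jeon and Hanson \cite{JH26}).
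Friedman and \v{S}\v{c}edrov \cite{FS85} showed that $\izfr$ does not prove Collection, and they separated the two theories by their provably recursive functions.
This does not by itself exclude a negative interpretation, since $\forall x\neg\neg\exists y\,\theta$ might be provable when $\forall x\exists y\,\theta$ is not.

As far as we know, it has remained open whether either half of Proposition \ref{prop: Friedman} holds for $\izfr$.
We answer both questions.
Let $\ALEM$ be the law of excluded middle for all arithmetical formulas.

\begin{theorem}\label{thm: main1}
Assume that $\zf$ is consistent.
There is a $\Pi^1_2$ sentence $\Psi$ such that $\zf\vdash\Psi$ and $\izfr+\ALEM\nvdash\Psi^N$.
\end{theorem}

\begin{theorem}\label{thm: main2}
$\izfr$ is closed under Markov's rule.
More generally, for every $k$, $\izfr+\LEM{\Sigma_k}$ is closed under the double-negation-elimination rule for arithmetical $\Sigma_{k+1}$ formulas.
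\end{theorem}

In Section \ref{sec: A}, we prove Theorem \ref{thm: main2}.
Here decidability is used to control the place holder inside the sets themselves.
It gives a canonical representative for each class of the translated equality (Lemma \ref{lem: canonical}).

In Sections \ref{sec: model} and \ref{sec: cons}, we prove Theorem \ref{thm: main1}.
We build a realizability model in which the place holder is true at one level and false at another, and we confine the first level to a countable transitive model of set theory.
All sets of the model then have countable rank, and uniqueness of witnesses is enough to realize Replacement (Lemma \ref{lem: pruning}).
This yields a conservation theorem for the negative sentences provable in $\izfr$ (Theorem \ref{thm: conservation}).

The model combines known ingredients.
The treatment of sets is that of McCarty \cite{McC86}.
The two levels are the potential and actual realizers of Kreisel's modified realizability, in the form studied by van Oosten \cite{vO97}.
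Two-level Kripke models of $\izfr$ go back to \cite{FS85}.
What is new, to our knowledge, is the restriction of the potential level to a countable model and the verification of Replacement under this restriction.

We do not settle the long-standing problem whether $\izfr$ and $\zf$ are equiconsistent (cf.\ \cite{FS85}).
Theorem \ref{thm: main1} shows that a negative interpretation cannot settle it, if it acts on second-order arithmetic in the usual way.

\section{Framework}\label{sec: framework}
We use intuitionistic first-order logic with equality, the relation $\in$, and the logical constants $\forall,\exists,\to,\land,\lor,\perp$.
We use the abbreviations
\begin{align*}
\Zero(u)&:\equiv\forall t\in u\,\perp,\\
\Succ(v,u)&:\equiv\forall t\,(t\in u\lr t\in v\lor t=v),\\
\Inf(w)&:\equiv\forall u\,(u\in w\lr \Zero(u)\lor\exists v\in w\,\Succ(v,u)).
\end{align*}
The axioms of $\izfr$ are Extensionality and the following, where $\vp$ is any formula, possibly with parameters:
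\begin{itemize}
\item Pairing: $\exists z\,(x\in z\land y\in z)$;
\item Union: $\exists z\,\forall u\in x\,\forall v\in u\,(v\in z)$;
\item Power set: $\exists z\,\forall y\,(y\subseteq x\to y\in z)$;
\item Infinity: $\exists w\,\Inf(w)$;
\item Separation: $\exists z\,\forall u\,(u\in z\lr u\in x\land\vp(u))$;
\item $\in$-induction: $\forall x\,(\forall y\in x\,\vp(y)\to\vp(x))\to\forall x\,\vp(x)$;
\item Replacement: $\forall x\in a\,\exists! y\,\vp(x,y)\to\exists b\,\forall x\in a\,\exists y\in b\,\vp(x,y)$.
\end{itemize}
Here $\exists!y\,\vp(x,y)$ is $\exists y\,(\vp(x,y)\land\forall y'(\vp(x,y')\to y'=y))$.
The theory $\izf$ has $\exists y$ in place of $\exists!y$.
Definitions by $\in$-recursion, on sets or on pairs of sets, are available in $\izfr$.

By $\in$-induction, there is only one set $\omega$ with $\Inf(\omega)$.
Let $\Nat(x):\equiv\exists w\,(\Inf(w)\land x\in w)$ and $\Set(x):\equiv\forall u\in x\,\Nat(u)$.
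For each primitive recursive function $f$, fix a formula $G_f(\vec x,y)$ for its graph.
Then $\izfr$ proves that $G_f$ is total and single-valued on $\omega$ and satisfies the \emph{defining clauses} of $f$.
These are the recursion equations, written as implications between conjunctions of formulas $\Zero$, $\Succ$ and $G_g$.

An \emph{arithmetical} formula is built from $\perp$ and the prime formulas $G_f(\vec x,y)$, with quantifiers restricted to $\Nat$.
In this way $\ha$ is a subtheory of $\izfr$.
The classes $\Sigma_k$ and $\Pi_k$ are the usual prenex classes of arithmetical formulas.
The scheme $\LEM{\Sigma_k}$ is $\vp\lor\neg\vp$ for $\vp\in\Sigma_k$ with number parameters.
As in \cite{FK21}, a theory is closed under $\DNER{\Sigma_k}$ if it proves $\vp$ whenever it proves $\neg\neg\vp$, for $\vp\in\Sigma_k$ with number parameters.
Markov's rule is $\DNER{\Sigma_1}$.

Formulas of \emph{second-order arithmetic} may also contain prime formulas $x\in X$ and quantifiers restricted to $\Set$.
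The translation $\Phi^N$ puts $\neg\neg$ in front of each prime formula, disjunction and existential quantifier of $\Phi$.

Finally, $\zer$ is classical Zermelo set theory with Foundation, and $\zf_n$ consists of the first $n$ axioms in a fixed recursive enumeration of $\zf$.

\section{A relativized soundness theorem of the A-translation for $\izfr$}\label{sec: A}
In this section we reason in $\izfr$.
The place holder $\ph$ stands for a formula whose free variables are not used elsewhere.

\begin{definition}[cf.\ \cite{Fri73, Fri78}]
Define by recursion on pairs
\[
x=^{\ph}y\ :\Leftrightarrow\ \forall u\in x\,(\ph\lor\exists v\in y\,(u=^{\ph}v))\land\forall v\in y\,(\ph\lor\exists u\in x\,(u=^{\ph}v)),
\]
and let $x\in^{\ph}y:\Leftrightarrow\ph\lor\exists v\in y\,(x=^{\ph}v)$.
The formula $\vp^{\ph}$ is obtained from $\vp$ by replacing $=$, $\in$ and $\perp$ with $=^{\ph}$, $\in^{\ph}$ and $\ph$.
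\end{definition}

The recursion is legitimate because, by Separation, it defines a function with values in $\mathcal P(\{\emptyset\})$.
Note that $\ph$ implies $\vp^{\ph}$ for every $\vp$.

\begin{lemma}\label{lem: easy axioms}
If $\vp$ is provable in $\izfr$ without Replacement, then $\izfr\vdash\vp^{\ph}$.
\end{lemma}
\begin{proof}
By $\in$-induction, $=^{\ph}$ is reflexive, symmetric and transitive.
It is then a congruence for $\in^{\ph}$.
So the translation respects logic with equality, and we have
\begin{equation}\label{eq: bounded}
(\forall u\in x\,\vp)^{\ph}\lr\forall u\in x\,\vp^{\ph},\qquad
(\exists u\in x\,\vp)^{\ph}\lr\ph\lor\exists u\in x\,\vp^{\ph}.
\end{equation}
Extensionality translates into a consequence of the definition of $=^{\ph}$.
By \eqref{eq: bounded}, Pairing and Union are witnessed by the usual sets, Separation is witnessed by $\{u\in x\mid\vp^{\ph}(u)\}$, and $\in$-induction for $\vp$ becomes $\in$-induction for $\vp^{\ph}$.

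For Power set, $(y\subseteq x)^{\ph}$ implies $y=^{\ph}\{u\in x\mid u\in^{\ph}y\}$, and hence $y\in^{\ph}\mathcal P(x)$.
For Infinity, we have $\Zero^{\ph}(\emptyset)$ and $\Succ^{\ph}(n,n\cup\{n\})$.
Together with the translation of Extensionality, these give $\Inf^{\ph}(\omega)$.
\end{proof}

To translate Replacement, we need to choose one set from each class of $=^{\ph}$.
The next lemma does so by counting down from the least witness for the place holder.

\begin{lemma}\label{lem: canonical}
Let $\ph\equiv\exists m\in\omega\,D(m)$, and assume $\forall m\in\omega\,(D(m)\lor\neg D(m))$.
There is a definable operation $c$ such that, for all $y$ and $y'$,
\begin{enumerate}
\item $c(y)=^{\ph}y$;
\item $y=^{\ph}y'$ implies $c(y)=c(y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\in\omega$, let $B_k$ be the set of $j\in\omega$ such that there is a least $m$ with $D(m)$, and $j+k<m$.
If $B_k$ is inhabited, then $\ph$ holds.
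Define by $\in$-recursion on $y$, for all $k$ at once,
\[
c_k(y):=\{c_{k+1}(z)\mid z\in y\land\forall m\le k\,\neg D(m)\}\cup B_k .
\]
We show that $c:=c_0$ is as required.

First we claim that
\begin{equation}\label{eq: constant}
\ph\ \to\ \forall y\,\forall k\,(c_k(y)=B_k).
\end{equation}
Assume $\ph$, and let $\nu$ be least with $D(\nu)$.
Then $B_k$ is the number $\nu-k$ if $k<\nu$, and is empty otherwise.
Argue by $\in$-induction on $y$.
If $k\ge\nu$, the first part of $c_k(y)$ is empty.
If $k<\nu$, each of its elements is $c_{k+1}(z)=B_{k+1}=\nu-k-1$, which already belongs to $B_k$.
This proves \eqref{eq: constant}.

Next we show $c_k(y)=^{\ph}y$ for all $k$, by $\in$-induction on $y$.
An element of $c_k(y)$ either belongs to $B_k$, in which case $\ph$ holds, or is $c_{k+1}(z)=^{\ph}z$ for some $z\in y$.
Conversely, let $z\in y$.
By decidability, either $D(m)$ for some $m\le k$, and then $\ph$ holds, or $c_{k+1}(z)\in c_k(y)$.
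This gives the first item.

Finally we show by $\in$-induction on $y$ that $y=^{\ph}y'$ implies $c_k(y)=c_k(y')$ for all $k$.
Both sets contain $B_k$.
Let $z\in y$ and $\forall m\le k\,\neg D(m)$.
Either $\ph$ holds, or $z=^{\ph}z'$ for some $z'\in y'$.
In the first case, $c_k(y)=c_k(y')$ by \eqref{eq: constant}.
In the second case, $c_{k+1}(z)=c_{k+1}(z')\in c_k(y')$ by the induction hypothesis.
Thus $c_k(y)\subseteq c_k(y')$, and the other inclusion is shown in the same way.
\end{proof}

\begin{theorem}\label{thm: A sound}
Let $\ph\equiv\exists m\in\omega\,D(m)$, where $D$ is any formula.
If $\izfr\vdash\vp$, then
\[
\izfr\vdash\forall m\in\omega\,(D(m)\lor\neg D(m))\to\vp^{\ph}.
\]
\end{theorem}
\begin{proof}
By the proof of Lemma \ref{lem: easy axioms}, it suffices to treat Replacement.
Assume $(\forall x\in a\,\exists!y\,\psi(x,y))^{\ph}$, and let $x\in a$.
By \eqref{eq: bounded}, there is $y$ with $\psi^{\ph}(x,y)$, and any two such $y$ are related by $=^{\ph}$.
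By Lemma \ref{lem: canonical}, there is exactly one $z$ with $\exists y\,(\psi^{\ph}(x,y)\land z=c(y))$.
Replacement gives a set $b$ which contains this $z$ for every $x\in a$.
Since $c(y)=^{\ph}y$, we have $\psi^{\ph}(x,z)$.
Hence $(\forall x\in a\,\exists y\in b\,\psi)^{\ph}$ holds.
\end{proof}

For an arithmetical formula $\vp$, let $\vp^*$ be its usual A-translation, in which each prime formula $P$ is replaced by $P\lor\ph$, and $\perp$ by $\ph$.

\begin{lemma}\label{lem: arithmetic A}
Under the assumptions of Lemma \ref{lem: canonical}, $\vp^{\ph}(\vec n)\lr\vp^*(\vec n)$ holds for every arithmetical $\vp$ and all $\vec n\in\omega$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm: A sound}, we may use the translation of any theorem of $\izfr$.
From $\Inf^{\ph}(\omega)$ and the uniqueness of $\omega$ we get $\Nat^{\ph}(x)\lr x\in^{\ph}\omega$.
So by \eqref{eq: bounded} the number quantifiers translate into themselves.

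Let $n=^{\ph}m$ with $n,m\in\omega$.
If $n\in m$, then $n\in^{\ph}n$, and the translation of $\neg(x\in x)$ gives $\ph$.
By trichotomy and symmetry, $n=^{\ph}m$ is therefore equivalent to $n=m\lor\ph$.

The translated defining clauses give $G_f^{\ph}(\vec n,f(\vec n))$, by induction on the definition of $f$ and on the recursion argument.
The translation of single-valuedness then shows that $G_f^{\ph}(\vec n,m)$ is equivalent to $m=^{\ph}f(\vec n)$, and so to $G_f(\vec n,m)\lor\ph$.
The lemma follows by induction on $\vp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
Let $T:=\izfr+\LEM{\Sigma_k}$, and suppose $T\vdash\neg\neg\exists m\,\pi(m,\vec n)$ for all $\vec n\in\omega$, where $\pi\in\Pi_k$.
We use two results of Fujiwara and Kurahashi \cite[Lemma 8.2 and Theorem 8.3]{FK21}.
Over $\ha$ with a place holder, $\LEM{\Sigma_k}$ proves $\pi^*\lr\pi\lor\ph$ for $\pi\in\Pi_k$, and it proves the A-translation of each of its own instances.

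Reason in $T$.
Fix $\vec n\in\omega$ and put $\ph:\equiv\exists m\,\pi(m,\vec n)$.
The formula $\pi$ is decidable, since $\LEM{\Sigma_k}$ implies $\LEM{\Pi_k}$ (see \cite{ABHK04}).
By Theorem \ref{thm: A sound} and Lemma \ref{lem: arithmetic A}, the translation of every axiom of $T$ holds.
Translating the given proof, we obtain
\[
(\exists m\,\pi^*(m,\vec n)\to\ph)\to\ph .
\]
Its premise holds because $\pi^*\lr\pi\lor\ph$.
Hence $\ph$ holds.
For $k=0$, the theory $T$ is $\izfr$.
\end{proof}

\begin{remark}
The hypothesis $\LEM{\Sigma_k}$ cannot be weakened.
By \cite[Lemma 5.6]{FK21}, every extension of $\ha$ which is closed under $\DNER{\Sigma_{k+1}}$ proves $\LEM{\Sigma_k}$.
\end{remark}

\section{Modified realizability over a countable transitive model}\label{sec: model}

\begin{definition}
The theory $\U_n$ is $\zer$ together with the following axiom: there is a countable transitive model $M$ of $\zf_n$ such that the sequence $\ang{V_\alpha\mid\alpha\le\lambda}$ exists, where $\lambda$ is the set of ordinals of $M$.
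\end{definition}

In this section we reason classically in $\U_n$ and fix such $M$ and $\lambda$.
Each formula that we consider requires finitely many axioms of $\zf$ in $M$, and we take $n$ large enough.

Let $e\cdot m$ be Kleene application relative to the set of true arithmetical sentences.
This oracle belongs to $M$, and application is absolute for $M$.
``Computable'' always refers to this oracle, and $\Lambda m.t$ denotes an index given by the $s$-$m$-$n$ theorem.
Let $\ang{\cdot,\cdot}$ be a pairing bijection with projections $e_0$ and $e_1$.
We choose the codings so that $\ang{0,0}=0$ and $0\cdot m=0$ for all $m$.

\subsection{Names and realizers}

\begin{definition}
A \emph{potential name} is a set $x\in M$ of pairs $(m,z)$, where $m\in\omega\setminus\{0\}$ and $z$ is a potential name.
These pairs are the \emph{edges} of $x$.
The \emph{height} of $x$ is $\hgt(x):=\sup\{\hgt(z)+1\mid(m,z)\in x\}$.

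A \emph{name} is a pair $X=(X^p,X^a)$, where $X^p$ is a potential name, and $X^a$ is any set of pairs $(m,Z)$ such that $Z$ is a name and $(m,Z^p)\in X^p$.
The \emph{edges} of $X$ are the elements of $X^a$, and $\hgt(X):=\hgt(X^p)$.
\end{definition}

The set $X^a$ need not belong to $M$.
A name of height $\beta$ has rank below $\omega+\beta+\omega$.
So the names form a subset of $V_\lambda$, and the recursions below can be carried out in $\zer$.
Every potential name $x$ is $X^p$ for the name $X=(x,\emptyset)$.

\begin{definition}\label{def: realizability}
We define $e\rp\vp$ for formulas with potential names as parameters (the \emph{potential level}), and $e\ra\vp$ for formulas with names as parameters (the \emph{actual level}).
The two levels differ in the following clauses:
\begin{itemize}
\item $e\rp\perp$ iff $e=0$, while $e\ra\perp$ never holds;
\item $e\rp x\in y$ iff $e_0=0$, or $e_1\rp x=z$ for some edge $(e_0,z)$ of $y$;
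\item $e\ra X\in Y$ iff $e_1\ra X=Z$ for some edge $(e_0,Z)$ of $Y$.
\end{itemize}
The remaining clauses are the same at both levels:
\begin{itemize}
\item $e\Vdash x=y$ iff $e_0\cdot m\Vdash z\in y$ for every edge $(m,z)$ of $x$, and $e_1\cdot m\Vdash z\in x$ for every edge $(m,z)$ of $y$;
\item $e\Vdash\vp\land\psi$ iff $e_0\Vdash\vp$ and $e_1\Vdash\psi$;
\item $e\Vdash\vp\lor\psi$ iff $e_0=0$ and $e_1\Vdash\vp$, or $e_0\neq0$ and $e_1\Vdash\psi$;
\item $e\Vdash\vp\to\psi$ iff $e\cdot d\Vdash\psi$ for every $d$ with $d\Vdash\vp$;
\item $e\Vdash\forall x\,\vp$ iff $e\Vdash\vp(x)$ for every $x$ of the level;
\item $e\Vdash\exists x\,\vp$ iff $e\Vdash\vp(x)$ for some $x$ of the level.
\end{itemize}
In every clause for $e\ra\vp(\vec X)$, we require in addition that $e\rp\vp(\vec X^p)$.
An assertion $e\cdot m\Vdash\vp$ includes that $e\cdot m$ is defined.
A formula is \emph{realized} if $e\ra\vp$ for some $e$.
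\end{definition}

For each $\vp$, the relation $e\rp\vp(\vec x)$ is definable in $M$.
By induction on $\vp$, we have $0\rp\vp$ for all $\vp$.
Thus $0$ behaves as a proof of a place holder which is true at the potential level and false at the actual level.

Below, a statement with $\Vdash$ is asserted at both levels.
It is verified first at the potential level, and then by the same argument at the actual level.
The first verification supplies the additional requirement in the second, because all our constructions on names commute with $X\mapsto X^p$.
The case $e_0=0$ for a realizer $e$ of a membership arises only at the potential level.
A formula is \emph{valid} if its universal closure is realized.

\begin{lemma}\label{lem: logic}
The axioms of intuitionistic logic with equality and Extensionality are valid, and the rules of inference preserve validity.
\end{lemma}
\begin{proof}
The usual combinators realize the logical axioms and rules at both levels, and $0\Vdash\perp\to\vp$.

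By the recursion theorem, choose $\mathbf i$ with $\mathbf i_0\cdot m=\mathbf i_1\cdot m=\ang{m,\mathbf i}$.
By induction on heights, $\mathbf i\Vdash x=x$, and $\ang{m,\mathbf i}\Vdash z\in x$ for each edge $(m,z)$ of $x$.
If $e\Vdash x=y$, then $\breve e:=\ang{e_1,e_0}\Vdash y=x$.

For transitivity, use the recursion theorem to define a total function $t$ and a partial function $s$ by
\[
t(e,f):=\ang{\Lambda m.\,s(e_0\cdot m,f),\ \Lambda m.\,s(f_1\cdot m,\breve e)}
\]
and
\[
s(g,f):\simeq
\begin{cases}
0&\text{if }g_0=0,\\
0&\text{if }g_0\ne0\text{ and }h_0=0,\text{ where }h\simeq f_0\cdot g_0,\\
\ang{h_0,t(g_1,h_1)}&\text{otherwise.}
\end{cases}
\]
We show by induction on $\hgt(y)$:
\begin{enumerate}
\item if $g\Vdash u\in y$ and $f\Vdash y=z$, then $s(g,f)\Vdash u\in z$;
\item if $e\Vdash x=y$ and $f\Vdash y=z$, then $t(e,f)\Vdash x=z$.
\end{enumerate}
In item 1, the first two cases occur only at the potential level, where $0$ is a realizer.
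In the third case, there are edges $(g_0,v)$ of $y$ and $(h_0,w)$ of $z$ with $g_1\Vdash u=v$ and $h_1\Vdash v=w$.
Then item 2 for $v$ applies.
Item 2 for $y$ is immediate from item 1 for $y$.

If $e\Vdash x=y$ and $g\Vdash y\in z$, then $x\in z$ is realized by $0$ if $g_0=0$, and by $\ang{g_0,t(e,g_1)}$ otherwise.
This completes the equality axioms.
Finally, if $e\Vdash\forall z\,(z\in x\lr z\in y)$, then
$\ang{\Lambda m.\,e_0\cdot\ang{m,\mathbf i},\,\Lambda m.\,e_1\cdot\ang{m,\mathbf i}}\Vdash x=y$.
\end{proof}

Hence for each $\vp$ there is a partial computable $\ell_\vp$ such that $e\Vdash x=y$ and $r\Vdash\vp(x)$ imply $\ell_\vp(e,r)\Vdash\vp(y)$, for all values of the parameters.

We say that $f$ realizes $\vp$ \emph{along} $y$ if $f\cdot m\Vdash\vp(z)$ for every edge $(m,z)$ of $y$.
At the actual level, we also require this of the potential parts.

\begin{lemma}\label{lem: along}
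If $e\Vdash\forall z\in y\,\vp(z)$, then $\Lambda m.\,e\cdot\ang{m,\mathbf i}$ realizes $\vp$ along $y$.
Conversely, there is a total computable $b_\vp$ such that $b_\vp(f)\Vdash\forall z\in y\,\vp(z)$ whenever $f$ realizes $\vp$ along $y$.
\end{lemma}
\begin{proof}
The first assertion follows from $\ang{m,\mathbf i}\Vdash z\in y$.
For the second, let $b_\vp(f)\cdot g$ be $0$ if $g_0=0$, and $\ell_\vp(\breve{g}_1,f\cdot g_0)$ otherwise, where $\breve g_1$ is $g_1$ with its components exchanged.
\end{proof}

\subsection{The axioms of set theory}
For $\beta<\lambda$, the potential names of height at most $\beta$ form a set in $M$.
Let $W_\beta$ be the name with
\[
W_\beta^p:=\{(1,y)\mid\hgt(y)\le\beta\},\qquad W_\beta^a:=\{(1,Y)\mid\hgt(Y)\le\beta\}.
\]
Then $\ang{1,\mathbf i}\Vdash y\in W_\beta$ whenever $\hgt(y)\le\beta$.
For $k\le\omega$, let $\bar k$ be the name whose edges, at both levels, are $(j+1,\bar j)$ for $j<k$.

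\begin{lemma}\label{lem: axioms}
Pairing, Union, Separation, Power set, Infinity and $\in$-induction are valid.
Moreover, $\Inf(\bar\omega)$ is realized.
\end{lemma}
\begin{proof}
Pairing and Union are witnessed by $W_\beta$, where $\beta$ bounds the heights of the given sets.
For Union, apply Lemma \ref{lem: along} twice to the constant realizer $\ang{1,\mathbf i}$.

For Separation, let $z$ have the edges $(\ang{m,r},u)$, at each level, such that $(m,u)$ is an edge of $x$ and $r\Vdash\vp(u)$.
The potential part of $z$ belongs to $M$ by Separation in $M$.
The function $\ang{m,r}\mapsto\ang{\ang{m,\mathbf i},r}$ realizes $u\in x\land\vp(u)$ along $z$.
The function $m\mapsto\Lambda r.\ang{\ang{m,r},\mathbf i}$ realizes $\vp(u)\to u\in z$ along $x$.
By Lemma \ref{lem: along}, one number realizes $\forall u\,(u\in z\lr u\in x\land\vp(u))$ for all $x$ and all parameters.
Note that $\hgt(z)\le\hgt(x)$.

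For Power set, take $W_\beta$ with $\beta=\hgt(x)$.
Given $y$, let $z$ be the name just constructed for $\{u\in x\mid u\in y\}$.
By Lemma \ref{lem: logic}, a realizer of $y\subseteq x$ can be turned into a realizer $e$ of $y=z$, independently of $x$ and $y$.
Then $\ang{1,e}\Vdash y\in W_\beta$.

For Infinity, $0$ realizes $\Zero(\bar0)$.
A realizer of $\Succ(\bar k,\overline{k+1})$ can be computed from $k$ by Lemma \ref{lem: along}, since the label $j+1$ of an edge of $\overline{k+1}$ tells whether $j<k$ or $j=k$.
This realizes $\Zero(u)\lor\exists v\in\bar\omega\,\Succ(v,u)$ along $\bar\omega$.
Conversely, Extensionality turns realizers of $\Zero(u)$ and $\Succ(\bar k,u)$ into realizers of $u=\bar0$ and $u=\overline{k+1}$, and so of $u\in\bar\omega$, computably in $k$.
Another application of Lemma \ref{lem: along} gives $\Inf(\bar\omega)$.

For $\in$-induction, choose $r$ with $r\cdot e\simeq e\cdot b_\vp(\Lambda m.\,r\cdot e)$.
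Let $e$ realize the premise.
By induction on $\hgt(x)$, the number $\Lambda m.\,r\cdot e$ realizes $\vp$ along $x$, and so $r\cdot e\Vdash\vp(x)$.
\end{proof}

We turn to Replacement.
Collection in $M$ bounds the heights of \emph{some} potential witnesses, but those need not be potential parts of actual witnesses.
We use a realizer of uniqueness to cut an actual witness down to the height of a potential one.

\begin{definition}
For a potential name $y$ and $e\in\omega$, define by recursion
\[
y\pr e:=\{(m,\,z\pr g_1)\mid(m,z)\in y,\ g=e_0\cdot m\text{ is defined, and }g_0\ne0\}.
\]
For a name $Y$, let $Y\pr e$ have potential part $Y^p\pr e$, and edges given by the same formula with $(m,Z)\in Y^a$.
\end{definition}

The recursion for $y\pr e$ takes place in $M$, so $Y\pr e$ is a name.

\begin{lemma}\label{lem: pruning}
\begin{enumerate}
\item If $e\rp y=y'$, then $\hgt(y\pr e)\le\hgt(y')$.
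\item There is a total computable $q$ such that $e\Vdash y=y'$ implies $q(e)\Vdash y=y\pr e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both items are shown by induction on $\hgt(y)$.
Let $e\Vdash y=y'$, and let $(m,z)$ be an edge of $y$.
Then $g:=e_0\cdot m$ is defined and $g\Vdash z\in y'$.
If $g_0\ne0$, there is an edge $(g_0,z')$ of $y'$ with $g_1\Vdash z=z'$.

For item 1, every edge of $y\pr e$ is $(m,z\pr g_1)$ for such $m$, $z$ and $g$ with $g_0\ne0$.
By the induction hypothesis, $\hgt(z\pr g_1)\le\hgt(z')<\hgt(y')$.

For item 2, define $q$ by the recursion theorem so that, with $g\simeq e_0\cdot m$ and $d\simeq q(g_1)$,
\[
q(e)_0\cdot m\simeq\begin{cases}0&\text{if }g_0=0,\\ \ang{m,d}&\text{if }g_0\ne0,\end{cases}
\qquad q(e)_1\cdot m\simeq\ang{m,\breve d}.
\]
Consider an edge $(m,z)$ of $y$.
If $g_0=0$, we are at the potential level, and $0$ realizes $z\in y\pr e$.
If $g_0\ne0$, then $(m,z\pr g_1)$ is an edge of $y\pr e$, and $d\Vdash z=z\pr g_1$ by the induction hypothesis.
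Hence $\ang{m,d}\Vdash z\in y\pr e$ and $\ang{m,\breve d}\Vdash z\pr g_1\in y$.
All edges of $y\pr e$ arise in this way.
\end{proof}

\begin{lemma}\label{lem: replacement}
Replacement is valid.
\end{lemma}
\begin{proof}
Let $\chi(x,y):\equiv\vp(x,y)\land\forall y'(\vp(x,y')\to y'=y)$.
Fix a name $A$ and names for the parameters of $\vp$.
By Collection in $M$, there is $\beta<\lambda$ with the following property.
For every edge $(m,x)$ of $A^p$ and every $s\in\omega$, if $s\rp\exists y\,\chi(x,y)$, then $s\rp\chi(x,y_0)$ for some $y_0$ of height at most $\beta$.
We take $W_\beta$ as the witness for the conclusion.

Suppose that $f$ realizes $\exists y\,\chi(x,y)$ along $A$.
For $m\in\omega$, put $s\simeq f\cdot m$ and $e\simeq s_1\cdot s_0$, and let
\[
f'\cdot m\simeq\ang{\ang{1,\mathbf i},\ \ell_\vp(q(e),s_0)}.
\]
The index $f'$ is computed from $f$ alone.
By Lemma \ref{lem: along}, it suffices to show that $f'$ realizes $\exists y\in W_\beta\,\vp(x,y)$ along $A$.

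At the potential level, let $(m,x)$ be an edge of $A^p$.
Let $y$ be \emph{any} potential name with $s\rp\chi(x,y)$, and take $y_0$ as above.
We have $s_0\rp\vp(x,y)$ and $s_1\rp\vp(x,y)\to y=y_0$.
Hence $e\rp y=y_0$.
By Lemma \ref{lem: pruning},
\begin{equation}\label{eq: height}
\hgt(y\pr e)\le\beta
\end{equation}
and $q(e)\rp y=y\pr e$.
Thus $f'\cdot m\rp y\pr e\in W_\beta^p\land\vp(x,y\pr e)$.

At the actual level, let $(m,X)$ be an edge of $A$, and let $s\ra\chi(X,Y)$.
Then $s\rp\chi(X^p,Y^p)$, so \eqref{eq: height} gives $\hgt(Y\pr e)\le\beta$.
We have $s_0\ra\vp(X,Y)$ and $s_1\ra\vp(X,Y)\to Y=Y$, and hence $e\ra Y=Y$.
By Lemma \ref{lem: pruning}, $q(e)\ra Y=Y\pr e$.
Thus $f'\cdot m\ra Y\pr e\in W_\beta\land\vp(X,Y\pr e)$.
\end{proof}

Lemmata \ref{lem: logic}, \ref{lem: axioms} and \ref{lem: replacement} give the following.

\begin{theorem}\label{thm: realizability}
If $\izfr\vdash\vp$, then for all large $n$, $\U_n$ proves that $\vp$ is valid.
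\end{theorem}

\section{A conservation theorem for negative sentences}\label{sec: cons}
We first determine the arithmetic of the model.
In the next two lemmata we continue to reason in $\U_n$.
Each instance uses Theorem \ref{thm: realizability} for finitely many theorems of $\izfr$.

\begin{lemma}\label{lem: arithmetic}
\begin{enumerate}
\item $\Nat(X)$ is realized if and only if $X=\bar k$ is realized for some $k\in\omega$.
\item For arithmetical $\vp$, the formula $\vp(\bar k_1,\dots,\bar k_j)$ is realized if and only if $\vp(k_1,\dots,k_j)$ is true. In that case a realizer can be computed from $k_1,\dots,k_j$.
\end{enumerate}
In particular, every instance of $\ALEM$ is valid.
\end{lemma}
\begin{proof}
Since $\Inf(\bar\omega)$ is realized and $\omega$ is provably unique, $\forall x\,(\Nat(x)\lr x\in\bar\omega)$ is realized.
This gives item 1, and it lets us treat number quantifiers as bounded by $\bar\omega$.

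If $k<l$ and $\bar k=\bar l$ were realized, then so would be $\bar k\in\bar k$.
This contradicts the validity of $\neg(x\in x)$.
Realizers of the defining clauses of $f$ allow us to compute, by recursion, a realizer of $G_f(\bar k_1,\dots,\bar k_j,\bar l)$ for $l=f(k_1,\dots,k_j)$.
Single-valuedness excludes any other value of $l$.
This proves item 2 for prime formulas.

We proceed by induction on $\vp$.
Conjunction is immediate.
For a true disjunction or existential formula, the oracle finds a true disjunct or a witness.
For a true universal formula, apply Lemma \ref{lem: along} to the computed realizers of its instances.
A true implication is realized by $0$ if its premise is false, since the premise then has no actual realizer.
Otherwise it is realized by a constant function whose value realizes the conclusion.
Conversely, in each case the clauses of Definition \ref{def: realizability} and the induction hypothesis show that a realized formula is true.

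Finally, the universal closure of an instance of $\ALEM$ is a true arithmetical sentence.
\end{proof}

\begin{lemma}\label{lem: absolute}
Let $\Phi$ be a sentence of second-order arithmetic.
If $\Phi^N$ is realized, then $\Phi$ is true.
\end{lemma}
\begin{proof}
Let $\Phi'$ be classically equivalent to $\Phi$ and built from prime formulas by $\neg$, $\land$ and $\exists$ only.
Then $\Phi^N\lr\neg\neg\Phi'$ holds in intuitionistic logic.

A conjunction is realized if and only if both conjuncts are.
A formula $\exists x\,\vp(x)$ is realized if and only if some $\vp(X)$ is.
A formula $\neg\vp$ is realized if and only if $\vp$ is not, because in that case $0\ra\neg\vp$.
So $\Phi'$ is realized, and it suffices to compare the ranges of the quantifiers with the true ones.

For numbers, this is Lemma \ref{lem: arithmetic}.
For a name $X$ such that $\Set(X)$ is realized, let $r_X$ be the set of $k$ such that $\bar k\in X$ is realized.
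Every $r\subseteq\omega$ is of this form.
Indeed, let $X$ have potential part $\bar\omega^p$ and edges $(k+1,\bar k)$ for $k\in r$.
Then $X\subseteq\bar\omega$ is realized by Lemma \ref{lem: along}, and $r_X=r$ because distinct numerals are not realizably equal.

By induction, a subformula of $\Phi'$ is realized at names $\bar k$ and $X$ if and only if it is true of the corresponding $k$ and $r_X$.
\end{proof}

\begin{theorem}\label{thm: conservation}
Let $\Phi$ be a sentence of second-order arithmetic.
If $\izfr+\ALEM\vdash\Phi^N$, then $\U_n\vdash\Phi$ for some $n$.
\end{theorem}
\begin{proof}
The given proof uses finitely many instances of $\ALEM$.
By Theorem \ref{thm: realizability} and Lemma \ref{lem: arithmetic}, $\U_n$ proves for large $n$ that $\Phi^N$ is realized.
Now apply Lemma \ref{lem: absolute}.
\end{proof}

The theory $\U_n$ has a model of a fragment of $\zf$, but it iterates the true power set operation only along one countable ordinal, and finitely often beyond it.
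This is what we exploit.

\begin{definition}
A \emph{hierarchy} along a well-ordering $\prec$ is a function $H$ on its field such that $H(i)=\bigcup_{j\prec i}\mathcal P(H(j))$ for all $i$.
Let $\Psi$ be the following sentence of second-order arithmetic:
\begin{quote}
For every well-ordering $\prec$ of $\omega$ and every $Y\subseteq\omega$, there is a countable $\omega$-model of $\zer$ which contains $\prec$ and $Y$ and satisfies that there is a hierarchy along $\prec$.
\end{quote}
\end{definition}

Models are coded together with their satisfaction relations, so the conclusion is $\Sigma^1_1$.
The hypothesis is $\Pi^1_1$.
Hence $\Psi$ is $\Pi^1_2$ after the usual prenexing.

\begin{lemma}\label{lem: Psi}
$\zf\vdash\Psi$.
Moreover, for every $n$, $\zf\vdash\Con(\U_n)$ and $\U_n+\Psi\vdash\Con(\U_n)$.
\end{lemma}
\begin{proof}
Reason in $\zf$.
Given $\prec$ of order type $\alpha$ and $Y$, work in $L[\prec,Y]$, where choice holds.
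A countable elementary submodel of $V_{\alpha+\omega+\omega}$ which contains $\prec$ and $Y$ is as required by $\Psi$.

By the reflection theorem and the L\"owenheim--Skolem theorem in $L$, there is a countable transitive model of $\zf_n$.
If its height is $\lambda$, then $V_{\lambda+\omega}$ is a model of $\U_n$.

Now reason in $\U_n+\Psi$, and take $M$ and $\lambda$ as in the axiom of $\U_n$.
Let $\prec$ be a well-ordering of $\omega$ of type $\lambda+1$.
Let $Y$ code a copy of $(M,\in)$ on $\omega$, together with its rank function into $\prec$.
Take an $\omega$-model $N$ given by $\Psi$, with a hierarchy $H$ along $\prec$.
Since $N$ is an $\omega$-model, it regards $\prec$ as a well-ordering and $Y$ as coding a well-founded extensional model of $\zf_n$.
Inside $N$, the Mostowski collapse of this model can be defined by recursion, since its values lie in the top level of $H$.
The collapse is a countable transitive model of $\zf_n$, and $H$ gives the cumulative hierarchy up to its height.
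Hence $N$ is a model of $\U_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main1}]
By Lemma \ref{lem: Psi}, $\zf\vdash\Psi$.
Suppose $\izfr+\ALEM\vdash\Psi^N$.
By Theorem \ref{thm: conservation}, $\U_n\vdash\Psi$ for some $n$.
By Lemma \ref{lem: Psi}, $\U_n\vdash\Con(\U_n)$.
So $\U_n$ is inconsistent by G\"odel's second incompleteness theorem.
Then $\zf$ proves this true $\Sigma_1$ statement as well as $\Con(\U_n)$, which contradicts the consistency of $\zf$.
\end{proof}

\begin{corollary}\label{cor: no interpretation}
Assume that $\zf$ is consistent.
\begin{enumerate}
\item $\izf$ is not conservative over $\izfr+\ALEM$ for negative translations of $\Pi^1_2$ sentences.
\item There is no translation $\tau$ which sends the theorems of $\zf$ to theorems of $\izfr$ and satisfies $\izfr\vdash\tau(\Phi)\to\Phi^N$ for all $\Pi^1_2$ sentences $\Phi$.
\end{enumerate}
\end{corollary}
\begin{proof}
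Both items follow from Theorem \ref{thm: main1}, the first together with Proposition \ref{prop: Friedman}.
\end{proof}

\begin{remark}
The proof of $\Psi$ in Lemma \ref{lem: Psi} iterates the power set operation only along countable ordinals.
So the negative translation already fails for a small part of $\zf$.
Statements of this kind are the ones that Friedman \cite{Fri71} showed to be needed for Borel determinacy.
\end{remark}

\section{Interrelations between the two translations}\label{sec: summary}
Table \ref{tab: summary} collects the results.
The column for $\izf$ is due to Friedman.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
 & $\izf$ & $\izfr$\\ \hline
Proves $\Phi^N$ whenever $\zf\vdash\Phi$ & yes & no (Theorem \ref{thm: main1})\\
Sound for $\Sigma_1$ place holders & yes & yes (Theorem \ref{thm: A sound})\\
Closed under Markov's rule & yes & yes (Theorem \ref{thm: main2})
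\end{tabular}
\caption{The two steps of Friedman's method in set theory}
\label{tab: summary}
\end{table}

Thus the first step of Friedman's method is the one that needs more than Replacement.
The validity of the second step has the following consequence for the first.

\begin{corollary}
An arithmetical $\Pi_2$ sentence is provable in $\izfr$ if and only if its negative translation is.
\end{corollary}
\begin{proof}
The negative translation of $\forall x\exists y\,\theta$ is equivalent over $\ha$ to $\forall x\neg\neg\exists y\,\theta$.
Apply Theorem \ref{thm: main2} with $k=0$.
\end{proof}

In particular, any $\Pi_2$ sentence which separates $\izf$ from $\izfr$, as in \cite{FS85}, has a negative translation that is unprovable in $\izfr$.
Theorem \ref{thm: main1} does not depend on that separation.
It also holds in the presence of $\ALEM$, to which the $\Pi_2$ separation does not apply.

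Our model is built from a transitive model of a fragment of $\zf$, so it gives no upper bound on the consistency strength of $\izfr$ below that of $\zf$.
Whether $\zf$ proves the consistency of $\izfr$ remains open.

\begin{thebibliography}{10}

\bibitem{ABHK04}
Y.~Akama, S.~Berardi, S.~Hayashi, and U.~Kohlenbach.
\newblock An arithmetical hierarchy of the law of excluded middle and related principles.
\newblock In {\em Proceedings of the 19th Annual IEEE Symposium on Logic in Computer Science}, pages 192--201, 2004.

\bibitem{Fri71}
H.~Friedman.
\newblock Higher set theory and mathematical practice.
\newblock {\em Annals of Mathematical Logic}, 2:325--357, 1971.

\bibitem{Fri73}
H.~Friedman.
\newblock The consistency of classical set theory relative to a set theory with intuitionistic logic.
\newblock {\em Journal of Symbolic Logic}, 38:315--319, 1973.

\bibitem{Fri78}
H.~Friedman.
\newblock Classically and intuitionistically provably recursive functions.
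\newblock In G.~H. M\"uller and D.~S. Scott, editors, {\em Higher Set Theory}, pages 21--27. Springer, 1978.

\bibitem{FS85}
H.~Friedman and A.~\v{S}\v{c}edrov.
\newblock The lack of definable witnesses and provably recursive functions in intuitionistic set theories.
\newblock {\em Advances in Mathematics}, 57:1--13, 1985.

\bibitem{FK21}
M.~Fujiwara and T.~Kurahashi.
\newblock Conservation theorems on semi-classical arithmetic.
\newblock arXiv preprint, July 2021.

\bibitem{Ishi00}
H.~Ishihara.
\newblock A note on the G\"odel--Gentzen translation.
\newblock {\em Mathematical Logic Quarterly}, 46:135--137, 2000.

\bibitem{JH26}
H.~Jeon and J.~E. Hanson.
\newblock The axiom of double complement and its opposites.
\newblock arXiv:2606.00861, 2026.

\bibitem{McC86}
C.~McCarty.
\newblock Realizability and recursive set theory.
\newblock {\em Annals of Pure and Applied Logic}, 32:153--183, 1986.

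\bibitem{Myh73}
J.~Myhill.
\newblock Some properties of intuitionistic Zermelo--Frankel set theory.
\newblock In {\em Cambridge Summer School in Mathematical Logic}, volume 337 of {\em Lecture Notes in Mathematics}, pages 206--231. Springer, 1973.

\bibitem{vO97}
J.~van Oosten.
\newblock The modified realizability topos.
\newblock {\em Journal of Pure and Applied Algebra}, 116:273--289, 1997.

\bibitem{Pow75}
W.~C. Powell.
\newblock Extending G\"odel's negative interpretation to ZF.
\newblock {\em Journal of Symbolic Logic}, 40:221--229, 1975.

\end{thebibliography}
\end{document}
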